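\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pci}{\pi^{\mathrm{CI}}}
\newcommand{\vex}{\operatorname{vex}}

\title{General Lotto games with arbitrary budget uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study General Lotto games in which both players' budgets are private. Paarporn, Chandan, Alizadeh and Marden solved the case where one budget is public and the other takes two values. We determine the equilibrium payoff, and characterize all equilibria of the underlying one-battlefield game, when the budgets are drawn independently from any two distributions. If one budget is public, the payoff has a closed form as a convex envelope. If both take finitely many values, it is computable in polynomial time. We also show where such results must stop. A formula in radicals exists for two types against two, but not for three against two. With correlated budgets an equilibrium always exists, but its payoff is \#P-hard to compute. Finally, we solve the commander's assignment problem for any number of fronts, and show that no randomization improves on deterministic assignments by more than a factor of four.
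\end{abstract}

\section{Introduction}

A campaign, a firm or a defender rarely knows how much its rival can spend. The General Lotto game is a natural place to study this uncertainty. Two players spread resources over valuable battlefields, the larger allocation wins each battlefield, and budgets must be respected on average \cite{Hart,KR21}.

Paarporn, Chandan, Alizadeh and Marden \cite{PCAM} solved the game in which one budget is public and the other is a private Bernoulli draw. Their payoff formula has five regions. They applied it to a commander who randomizes the resources sent to two fronts. They left open the cases of more than two budget types, of uncertainty on both sides, and of more than two fronts. This paper settles all three.

Our approach rests on one observation. A player who can gamble with its budget responds only to the concave envelope of its opponent's allocation distribution. With independent budgets, both players may therefore use concave distribution functions, and these are exactly the mixtures of uniform distributions on intervals $[0,t]$.

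\subsection{Contributions}

\noindent{\bf Equilibrium characterizations for arbitrary budget distributions.} Our main result, Theorem \ref{thm:main}, gives the payoff and a necessary and sufficient condition for equilibrium for any two independent budgets. The distributions may be different, discrete or continuous, and need not have finite means. When one budget is public, Theorem \ref{thm:one} gives the payoff and strategies in closed form. The five regions of \cite[Theorem 2.1]{PCAM} are the possible positions of the minimizer in a single formula.

\medskip
\noindent{\bf The limits of explicit solutions.} With $m$ and $n$ independent types, the game reduces to a convex program with $O(mn)$ variables (Theorem \ref{thm:finite}). A piecewise formula in radicals, such as that of \cite{PCAM}, exists if and only if $\min\{m,n\}=1$ or $m=n=2$ (Theorem \ref{thm:rad}). Without independence, equilibria still exist (Theorem \ref{thm:exist}), but the payoff is \#P-hard to compute (Theorem \ref{thm:hard}).

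\medskip
\noindent{\bf The application to resource assignment.} We find the commander's optimal payoff over all assignment distributions and for any number of fronts. The factor of four, obtained in \cite{PCAM} for Bernoulli assignments, cannot be exceeded (Theorem \ref{thm:cap}).

\subsection{Related works}

The complete information game is solved in \cite{BC,Myerson,Hart,KR21}. Private budgets in other Blotto variants appear in \cite{AM,KK}. The analysis in \cite{PCAM} goes through Siegel's solution of asymmetric all-pay auctions \cite{Siegel}, which we do not use. To our knowledge, the subsequent work on that model \cite{PB,PCAM2} keeps two budget levels and one uncertain budget. Interval uncertainty about budgets is studied for coalitions in \cite{HSM}.

The closest results outside this literature concern gambling contests. Wagman and Conitzer \cite{WC} consider symmetric contests with private budgets. Feng and Hobson \cite{FH} treat two players whose initial wealths have the \emph{same} integrable law. They show that the unique symmetric equilibrium has a decreasing density, which drops only where a convex order constraint binds. Theorem \ref{thm:main}(ii) extends their condition to different laws. In the symmetric case the payoff is $1/2$, so the question of its value does not arise there.

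We borrow several ideas. Concavification is classical \cite{AuM}. The representation by uniform distributions is Khinchin's, and the description of attainable laws is a form of Strassen's theorem \cite{Strassen}. Our rule for dividing a law among types is the shadow construction of \cite{BJ}. Buchheim \cite{Buch} showed that integrating the value of a linear program over a single parameter is \#P-hard. Our reduction exploits the same phenomenon, with a self-contained construction.

\section{Equilibrium characterizations}

\subsection{General Lotto games with private budgets}

Players $\mca$ and $\mcb$ compete over battlefields with values $v_j>0$ that sum to one. Their types $(\omega_\mca,\omega_\mcb)$ are drawn from a commonly known joint distribution on a product of standard Borel spaces. Each player observes only its own type, which determines its budget, $A>0$ or $B>0$.\footnote{A type with zero budget has no choice to make. If it loses ties against types with positive budget, it adds a constant to the payoff, and what remains is the game conditioned on $AB>0$.} A strategy measurably assigns to each type a random allocation whose expected total is at most that type's budget. Each battlefield goes to the larger allocation, with ties to $\mcb$. An equilibrium is a saddle point of the expected value won by $\mca$. For public budgets, the equilibrium payoff to $\mca$ is \cite{Hart,KR21}
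\[
\pci(A,B)=\begin{cases}A/(2B),&A<B,\\ 1-B/(2A),&A\ge B,\end{cases}\qquad\text{and we set }\pci(0,0)=0.
\]

It suffices to study one battlefield, with allocations $X$ and $Y$. Indeed, suppose $\mcb$ sends $v_jY$ to battlefield $j$. An allocation $(x_j)$ then earns the same payoff, at the same expected cost, as the scalar $X=x_J/v_J$, where $\Prob(J=j)=v_j$. The same holds with the roles reversed. Hence every one-battlefield equilibrium $(X,Y)$ gives an equilibrium $((v_jX),(v_jY))$ with the same payoff. We work with one battlefield from now on.

\begin{theorem}\label{thm:exist}
For every joint distribution of types, an equilibrium exists. The equilibria and their payoff do not depend on the tie-breaking rule, and ties have probability zero in equilibrium.
\end{theorem}

\subsection{Equilibria for independent budgets}

Let the types be independent budgets $A\sim\mu$ and $B\sim\nu$, and write $\pi(\mu,\nu)$ for the equilibrium payoff to $\mca$. Payoffs depend only on the \emph{ex-ante laws} $F$ of $X$ and $G$ of $Y$. We identify laws with their distribution functions, and call a law \emph{attainable} for a player if it is the ex-ante law of one of that player's strategies.

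For a law $F$ on $[0,\infty)$ with quantile function $Q_F$, define
\[
h_F(t)=\int\min\{1,x/t\}\,dF(x)\quad(t>0),\qquad h_F(0)=1-F(0),\qquad \Phi_F(u)=\int_0^uQ_F .
\]
Thus $h_F(t)$ is the probability that $F$ beats the uniform law on $[0,t]$. It is continuous and nonincreasing, and tends to $0$. The function $\Phi_F$ is the generalized Lorenz curve. The two are conjugate:
\begin{equation}\label{eq:conj}
t\,h_F(t)=\min_{0\le u\le1}\{\Phi_F(u)+(1-u)t\},\qquad \Phi_F(u)=\sup_{t\ge 0}\{t\,h_F(t)-(1-u)t\}.
\end{equation}

Let $U_t$ be the uniform law on $[0,t]$, with $U_0=\delta_0$. For a probability measure $\tau$ on $[0,\infty)$, put $U_\tau=\int U_t\,\tau(dt)$. Every concave distribution function $G$ on $[0,\infty)$ equals $U_\tau$ for a unique $\tau$, namely $\tau(\{0\})=G(0)$ and $\tau(dt)=-t\,dG'(t)$ for $t>0$. Finally, $\hat F$ denotes the least concave majorant of $F$ on $[0,\infty)$, which is again a distribution function.

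\begin{theorem}\label{thm:main}
Let $\mu$ and $\nu$ be any distributions on $(0,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item The equilibrium payoff is
\begin{equation}\label{eq:main}
\pi(\mu,\nu)=\min_\tau\left\{\int h_\mu\,d\tau\ :\ \int\pci(t,s)\,\tau(dt)\le h_\nu(s)\text{ for all }s\ge0\right\}.
\end{equation}
It is also the value of the unconstrained zero-sum game in which the maximizer picks $s\ge0$, the minimizer picks $t\ge0$, and the payoff is
$K(s,t)=h_\mu(t)-h_\nu(s)+\pci(t,s)$.
\item Let $F,G$ be laws on $[0,\infty)$, with $\hat F=U_\sigma$ and $\hat G=U_\tau$. Let $\bar x\le\infty$ be the smaller of the upper endpoints of their supports. Then $F,G$ are the ex-ante laws of an equilibrium if and only if
\begin{enumerate}[label=(\alph*)]
\item $h_F\le h_\mu$ and $h_G\le h_\nu$;
\item $F=\hat F$ and $G=\hat G$ on $[0,\bar x]$;
\item $\tau$ is carried by $\{h_F=h_\mu\}$, and $\sigma$ is carried by $\{h_G=h_\nu\}$.
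\end{enumerate}
\item In that case $\hat F,\hat G$ are also the ex-ante laws of an equilibrium.
\end{enumerate}
\end{theorem}

Condition (a) expresses the budget constraints. Conditions (b) and (c) say that each player's density is nonincreasing on the contested range, and drops only where the \emph{opponent's} constraint binds. At $t=0$, condition (c) says that at most one player has an atom at zero.

\subsection{Equilibrium payoffs under one-sided uncertainty}

Write $\vex f$ for the greatest convex minorant of $f$, and $\pi(\mu,B)$ for $\pi(\mu,\delta_B)$.

\begin{theorem}\label{thm:one}
Let $\mu\ne\delta_0$ be any distribution on $[0,\infty)$, let $B>0$, and let $\rho=\vex\sqrt{\Phi_\mu}$ on $[0,1]$. Then
\begin{equation}\label{eq:one}
\pi(\mu,B)=(\vex h_\mu)(2B)=\min_{0\le u\le1}\left\{1-u+\frac{\rho(u)^2}{2B}\right\}.
\end{equation}
Let $\beta-\kappa t$ be a supporting line of $\vex h_\mu$ at $2B$. Then $\kappa>0$, and the line touches $h_\mu$ at points $t_1\le2B\le t_2$. In one equilibrium, $\mca$ has the ex-ante law $(1-\beta)\delta_0+\beta U_{\beta/(2\kappa)}$, and $\mcb$ plays the mixture of $U_{t_1}$ and $U_{t_2}$ with mean $B$.
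\end{theorem}

For example, an exponential budget of mean one gives $\pi=(1-e^{-2B})/(2B)$. For finitely many types, $\sqrt{\Phi_\mu}$ is concave between the cumulative probabilities, so $\rho$ is the lower convex hull of finitely many points.

Consider the Bernoulli case, with budget $A^h$ with probability $p$, budget $A^\ell$ otherwise, and mean $\bar A$. The points are $(0,0)$, $(1-p,\sqrt{(1-p)A^\ell})$ and $(1,\sqrt{\bar A})$. If $A^\ell\ge\frac{1-p}{2-p}A^h$, the hull is one segment and the payoff is $\pci(\bar A,B)$. Otherwise the minimizer in \eqref{eq:one} lies in the first segment, at the middle vertex, in the second segment, or at $u=1$. These four positions give the payoffs of regions $\mathcal R_3$, $\mathcal R_4$, $\mathcal R_5$ and $\mathcal R_1$ of \cite{PCAM}, respectively.

\subsection{Finitely many budget types}

Let $\mu$ be supported on $A_1<\dots<A_m$ and $\nu$ on $B_1<\dots<B_n$, all positive. Put $u_i=\mu([0,A_i])$, $\Phi_i=\Phi_\mu(u_i)$, $r_j=\nu([0,B_j])$ and $\Psi_j=\Phi_\nu(r_j)$. We use the convention $0/0=0$.

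\begin{theorem}\label{thm:finite}
The payoff $\pi(\mu,\nu)$ is the value of the second-order cone program
\begin{equation}\label{eq:socp}
\begin{aligned}
\min\quad&1-\sum_{i}(u_i\tau_i-\Phi_iw_i)\\
\text{s.t.}\quad&\sum_i\tau_i\le1,\qquad w_i\ge0,\qquad 0\le\theta_{ij}\le\tau_i\quad\text{for all }i,j,\\
&\sum_i(\tau_i-\theta_{ij})\le1-r_j,\qquad\sum_i\frac{\theta_{ij}^2}{2w_i}\le\Psi_j\quad\text{for all }j.
\end{aligned}
\end{equation}
Any solution gives an equilibrium law $G(x)=1-\sum_i(\tau_i-w_ix)_+$ for $\mcb$. For rational data, the payoff can be computed within $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$.
\end{theorem}

Exchanging the players gives an equilibrium law for $\mca$. Lemma \ref{lem:split} turns these laws into explicit strategies for each type.

It is natural to ask for a \emph{formula in radicals}: a division of the parameter space into finitely many semialgebraic regions, on each of which the payoff is expressed by arithmetic operations and roots.

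\begin{theorem}\label{thm:rad}
Games with at most $m$ and at most $n$ independent budget values have a formula in radicals if and only if $\min\{m,n\}=1$ or $m=n=2$. In particular, none exists for the two-parameter family
\begin{equation}\label{eq:example}
\mu=\tfrac12\delta_1+\tfrac3{10}\delta_5+\tfrac15\delta_{30},\qquad\nu=\tfrac12\delta_{B_1}+\tfrac12\delta_{B_2}.
\end{equation}
\end{theorem}

The two-sided Bernoulli game either reduces to Theorem \ref{thm:one} or is solved by intersecting two explicit conics (Appendix \ref{app:22}).

\subsection{Correlated budgets}

Independence is not needed for existence. It is needed for Theorem \ref{thm:finite}, unless $\mathrm{FP}=\#\mathrm P$.

\begin{theorem}\label{thm:hard}
Suppose we are given a finitely supported joint distribution of $(A,B)$ with rational data, and a rational $\varepsilon>0$ written in binary. Computing the equilibrium payoff within $\varepsilon$ is \#P-hard under polynomial-time Turing reductions.
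\end{theorem}

The theorem concerns high precision, and makes no claim about coarse approximation.

\section{Multi-stage resource assignment problem}

\subsection{Commander assignment problem}

We use the model of \cite{PCAM}, which builds on \cite{KR12}, with any finite number of fronts. Front $i$ is worth $\phi_i>0$. First, the commander announces a distribution of assignments, with arbitrary marginals $\mu_i$ of finite mean $\bar A_i$. Second, opponent $i$ buys a public budget $B_i$ at unit cost $c_i$. It chooses the smallest minimizer of $\phi_i\pi(\mu_i,B)+c_iB$. Third, the Lotto games are played and the commander receives
\[
\sum_i\bigl(\phi_i\,\pi(\mu_i,B_i)-c\bar A_i\bigr).
\]
The tie rule gives $\pi(\mu_i,0)=\mu_i((0,\infty))$. In the \emph{fixed budget setting}, costs are zero and $\sum_i\bar A_i$ and each $B_i$ are capped. In the \emph{per-unit cost setting}, $c,c_i>0$ and there are no caps. Let $W^*$ be the commander's optimal payoff, and $W^*_{\rm d}$ the optimum over deterministic assignments.

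\subsection{Results: the value of randomization}

\begin{theorem}\label{thm:cap}
In the fixed budget setting, $W^*=W_{\rm d}^*$. In the per-unit cost setting, $W^*=\sum_i\phi_iw(c/c_i)$ and $W_{\rm d}^*=\sum_i\phi_iw_{\rm d}(c/c_i)$, where
\[
w(r)=\begin{cases}1-r/2,&r\le1,\\1/(2r),&r\ge1,\end{cases}\qquad
w_{\rm d}(r)=\begin{cases}1-r/2,&r\le1+\sqrt3/2,\\1/(8r),&r\ge1+\sqrt3/2.\end{cases}
\]
Bernoulli marginals attain $W^*$. We have $W^*\le4W_{\rm d}^*$, with equality if and only if $c\ge(1+\sqrt3/2)\max_ic_i$.
\end{theorem}

The equality condition in \cite[Theorem 3.1]{PCAM} contains a further threshold that involves the $\phi_i$. It is not needed, because the problem separates across fronts. For instance, $c_1=c_2=1$, $(\phi_1,\phi_2)=(1,100)$ and $c=2$ lies below that threshold, yet $W^*=101/4$ and $W_{\rm d}^*=101/16$.

\section{Comparative statics}

A more dispersed budget never helps its owner, and we can say exactly when it does no harm.

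\begin{proposition}\label{prop:cs}
Let $\mu,\mu',\nu$ be distributions on $(0,\infty)$. If $\Phi_\mu\le\Phi_{\mu'}$, then $\pi(\mu,\nu)\le\pi(\mu',\nu)$. If $\mu$ has finite mean $\bar A$, then $\pi(\mu,\nu)=\pi(\delta_{\bar A},\nu)$ for every $\nu$ if and only if $\Phi_\mu(u)\ge\bar Au^2$ on $[0,1]$. In that case
\[
\pi(\mu,\nu)=1-(\vex h_\nu)(2\bar A).
\]
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:conj} and \eqref{eq:main}. It gives $\pi(\mu,\nu)\le\pi(\delta_{\bar A},\nu)$.

Suppose $\Phi_\mu(u)\ge\bar Au^2$ for all $u$, that is, $h_\mu\ge h_{U_{2\bar A}}$. With public budget $\bar A$, player $\mca$ has an optimal law $U_\sigma$ with $\int t\,d\sigma\le2\bar A$. Since $\pci(\cdot,s)$ is concave and nondecreasing,
\[
h_{U_\sigma}(s)=\int\pci(t,s)\,\sigma(dt)\le\pci(2\bar A,s)=h_{U_{2\bar A}}(s)\le h_\mu(s).
\]
(This extremal property of the uniform law is also noted in \cite[Proposition 5.1]{FH}.) By Lemma \ref{lem:att}, $U_\sigma$ is attainable under $\mu$, so the payoffs agree. Theorem \ref{thm:one} with the players exchanged gives the formula.

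Conversely, suppose $\Phi_\mu(u)<\bar Au^2$ for some $u$, and take $B=\bar Au$. Then \eqref{eq:one} gives $\pi(\mu,B)<1-u/2=\pci(\bar A,B)$.
\end{proof}

The condition holds whenever $\mu$ is supported in an interval $[a,2a]$, since then $\Phi_\mu(u)/\bar A\ge u/(2-u)\ge u^2$. Such two-sided games have a closed form for every $\nu$.

\section{Conclusion}

We have characterized the equilibria of the General Lotto game with independent private budgets. The payoff is a convex envelope when one budget is public, and the value of a convex program in general. Beyond two types against two, that program cannot be replaced by a formula in radicals. For correlated budgets we have proved existence and hardness, but no description of the equilibria. It remains open which kinds of correlation preserve tractability.

\appendix

\section{Equilibrium characterizations}\label{app:eq}

We use Kneser's minimax theorem \cite{Kneser}. It states that $\max_C\inf_Df=\inf_D\max_Cf$ whenever $C$ is compact and convex, $D$ is convex, and $f$ is affine in each variable and upper semicontinuous on $C$.

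\subsection{Proof of Theorem \ref{thm:exist}}

Write strategies as families $\vec F=(F_\omega)$ and $\vec G$. Put $u^-=\Prob(X>Y)$ and $u^+=\Prob(X\ge Y)$. The payoff under any tie rule lies between them.

\emph{Compactness.} View $\vec F$ as the function $(\omega,x)\mapsto F_\omega(x)$ in $L^2(\Prob_\mca\otimes e^{-x}dx)$, where $\Prob_\mca$ is the law of $\mca$'s type. The strategy set is convex and bounded. Suppose $\vec F^k$ converges in norm. Along a subsequence, for almost every $\omega$, the functions $F^k_\omega$ converge almost everywhere. These laws have mean at most $A(\omega)$, so they are tight and converge weakly to a law with mean at most $A(\omega)$. Hence the strategy set is closed.

By the portmanteau theorem and Fatou's lemma, $u^+$ is upper semicontinuous in $\vec F$, and $\E\varphi(X)$ is continuous for bounded continuous $\varphi$. These functionals are affine, and closed convex sets are weakly closed. So both properties persist in the weak topology, in which the strategy set is compact. Likewise, $u^-$ is weakly lower semicontinuous on the weakly compact strategy set of $\mcb$.

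\emph{Ties.} Given $X$, play $X+\varepsilon A$ with probability $1/(1+\varepsilon)$, and $0$ otherwise. This is feasible, and it beats $Y$ with probability at least $\Prob(X\ge Y)/(1+\varepsilon)$. Player $\mcb$ can do the same. Therefore
\begin{equation}\label{eq:ties}
\sup_{\vec F}u^-=\sup_{\vec F}u^+\ \text{ for each }\vec G,\qquad\inf_{\vec G}u^-=\inf_{\vec G}u^+\ \text{ for each }\vec F .
\end{equation}

\emph{Minimax.} Kneser's theorem gives $\max_{\vec F}\inf_{\vec G}u^+=\inf_{\vec G}\sup_{\vec F}u^+$. Call this number $V$. By \eqref{eq:ties}, the function $\vec G\mapsto\sup_{\vec F}u^+$ is lower semicontinuous, so the outer infimum is attained. Also by \eqref{eq:ties}, the payoff that a strategy guarantees is the same under every tie rule. Thus equilibria exist and do not depend on the rule. At an equilibrium $u^+\le V\le u^-$, so ties have probability zero. \qed

\subsection{Best responses and attainable laws}

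For bounded Borel $\varphi$ on $[0,\infty)$, let $\hat\varphi$ be its least nondecreasing concave majorant. If $\varphi$ is right-continuous at $0$, then $\hat\varphi$ is continuous.

\begin{lemma}\label{lem:att}
Let $A\sim\mu$ be positive.
\begin{enumerate}[label=(\roman*)]
\item We have $\sup\{\E\varphi(X):X\ge0,\ \E X\le a\}=\hat\varphi(a)$ for $a>0$. The supremum of $\E\varphi(X)$ over strategies of $\mca$ is $\int\hat\varphi\,d\mu$.
\item A law $F$ is attainable if and only if $h_F\le h_\mu$, or equivalently $\Phi_F\le\Phi_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Jensen's inequality gives the upper bounds. The first supremum, as a function of $a\ge0$, is a nondecreasing concave majorant of $\varphi$, so it equals $\hat\varphi$. Now divide $(0,\infty)$ into countably many intervals $[a_k,a_{k+1})$ on which $\hat\varphi$ varies by at most $\varepsilon$. Let the types in each interval use a lottery that is $\varepsilon$-optimal for $a_k$. This strategy earns at least $\int\hat\varphi\,d\mu-2\varepsilon$.

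(ii) Necessity is Jensen's inequality, and the two conditions are equivalent by \eqref{eq:conj}. The attainable laws form a convex set, which is weakly compact by the preceding proof. If $F$ lies outside it, separation and (i) give a bounded continuous $\varphi$ with $\int\varphi\,dF>\int\hat\varphi\,d\mu$. But $\hat\varphi$ is a constant plus a nonnegative mixture of the functions $\min\{1,x/t\}$. If $h_F\le h_\mu$, this gives $\int\varphi\,dF\le\int\hat\varphi\,dF\le\int\hat\varphi\,d\mu$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:att}(i) and \eqref{eq:ties}, the most that $\mca$ can earn against $G$ is $\int\hat G\,d\mu$. If $G$ is attainable, so is $\hat G$, because $\hat G\ge G$ implies $h_{\hat G}\le h_G$. Thus $\hat G$ is optimal whenever $G$ is, and likewise for $F$. In a constant-sum game with a value, the equilibria are the pairs of optimal strategies. This proves (iii).

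\emph{Part (i).} It follows that $\pi(\mu,\nu)$ is the minimum of $\int U_\tau\,d\mu=\int h_\mu\,d\tau$ over attainable laws $U_\tau$. Since $h_{U_t}(s)=\pci(t,s)$, Lemma \ref{lem:att}(ii) gives \eqref{eq:main}.

Take an equilibrium with $F=U_\sigma$ and $G=U_\tau$, so that $\int h_\mu\,d\tau=\pi$ and $\int h_\nu\,d\sigma=1-\pi$. For $s\ge0$ and $t>0$,
\[
\int K(s,\cdot)\,d\tau=\pi+h_G(s)-h_\nu(s)\le\pi,\qquad
\int K(\cdot,t)\,d\sigma=\pi+h_\mu(t)-h_F(t)\ge\pi .
\]
At $t=0$ the second integral equals $\pi$. Hence $(\sigma,\tau)$ is a saddle point of $K$ with value $\pi$.

\emph{Part (ii).} Condition (a) is attainability, so assume it. Since ties do not occur in equilibrium, $(F,G)$ is an equilibrium if and only if $\Prob(X>Y)=\int\hat G\,d\mu$ and $\Prob(Y>X)=\int\hat F\,d\nu$. We have
\[
\Prob(X>Y)=\int G(x-)\,dF(x)\le\int\hat G(x-)\,dF(x)=\int h_F\,d\tau\le\int h_\mu\,d\tau=\int\hat G\,d\mu .
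\]
The second inequality is an equality exactly when $\tau$ is carried by $\{h_F=h_\mu\}$. The first is an equality exactly when
\begin{equation}\label{eq:touch}
G(x-)=\hat G(x-)\quad\text{for $F$-almost every }x .
\end{equation}
Condition (b) implies \eqref{eq:touch}, because if $F$ charges $(\bar x,\infty)$, then $G(\bar x)=1$. With the symmetric statements, this proves sufficiency, and also the necessity of (c).

For the necessity of (b), note that $(\hat F,G)$ is also an equilibrium. So \eqref{eq:touch} holds $\hat F$-almost everywhere. The supports of $F$ and $\hat F$ have the same upper endpoint $e$: by Markov's inequality and Lemma \ref{lem:att}(i), $F(a)<1$ implies $\hat F(a)<1$. Moreover, $\hat F$ has positive density on $(0,e)$. Hence $G=\hat G$ almost everywhere on $(0,e)$. Since $\hat G$ is continuous, $G$ is monotone and $G(0)=\hat G(0)$, they agree on $[0,e]$. The argument for $F$ is symmetric. \qed

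\subsection{Proof of Theorem \ref{thm:one}}

Write $h=h_\mu$. A type with zero budget always loses, so an atom at zero multiplies both $\pi$ and $h$ by $\mu((0,\infty))$. For the first equality and the strategies, we may therefore assume there is no such atom.

The laws attainable for $\mcb$ are those of mean at most $B$. By \eqref{eq:main},
\begin{equation}\label{eq:onetau}
\pi(\mu,B)=\min\left\{\int h\,d\tau:\int t\,d\tau\le2B\right\}=(\vex h)(2B),
\end{equation}
where we used that $\vex h$ is nonincreasing. This minimum is positive while $\inf h=0$, so $\kappa>0$. An optimal $\tau$ therefore has mean $2B$ and is carried by $\{t:h(t)=\beta-\kappa t\}$. Hence $t_1$ and $t_2$ exist, and the stated mixture is optimal.

Put $t_0=\beta/(2\kappa)$ and $F=(1-\beta)\delta_0+\beta U_{t_0}$. Note that $0<\beta\le h(0)\le1$. For $t\le t_0$ we have $h_F(t)=\beta-\kappa t\le h(t)$. For $t\ge t_0$ we have $th_F(t)=t_0h_F(t_0)\le t_0h(t_0)\le th(t)$. So $F$ is attainable. Against it, $\mcb$ earns at most $F(B)\le1-\beta+2\kappa B=1-\pi(\mu,B)$. Thus $F$ is optimal.

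Finally, \eqref{eq:conj} gives $h(t)=\min_u\{1-u+\Phi_\mu(u)/t\}$. This holds for $t\ge0$ with $0/0=0$, even if $\mu$ has an atom at zero. By \eqref{eq:onetau}, $\pi(\mu,B)$ is the minimum of
\[
\sum_k\tau_k\bigl(1-u_k+\Phi_\mu(u_k)/t_k\bigr)
\]
over finite probability vectors $(\tau_k)$, points $u_k\in[0,1]$, and $t_k\ge0$ with $\sum_k\tau_kt_k\le2B$. By Cauchy--Schwarz, minimizing over the $t_k$ leaves
\[
1-\sum_k\tau_ku_k+\frac1{2B}\Bigl(\sum_k\tau_k\sqrt{\Phi_\mu(u_k)}\Bigr)^2 .
\]
Minimizing with $u=\sum_k\tau_ku_k$ held fixed gives the second equality in \eqref{eq:one}. \qed

\section{Finitely many budget types}

We use the ellipsoid method in the following form \cite[Section 4.3]{GLS}. Suppose a convex body is given by a ball inside it, a ball containing it, and a weak membership oracle. Then the maximum of a linear function over the body can be found within $\varepsilon$ in oracle time polynomial in the size of these data and $\log(1/\varepsilon)$.

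\subsection{Proof of Theorem \ref{thm:finite}}

The function $\Phi_G$ is convex and $\Phi_\nu$ is piecewise linear. So $G$ is attainable if and only if
\begin{equation}\label{eq:fin}
\Phi_G(r_j)=\int_0^\infty(r_j-G(x))_+\,dx\le\Psi_j\qquad(j=1,\dots,n).
\end{equation}

Take a feasible point of \eqref{eq:socp} and put $G(x)=1-\sum_i(\tau_i-w_ix)_+$. Since $r_n=1$, we have $\theta_{in}=\tau_i$, so $w_i>0$ whenever $\tau_i>0$. Thus $G$ is a concave distribution function. Moreover,
\[
r_j-G(x)\le r_j-1+\sum_i(\tau_i-\theta_{ij})+\sum_i(\theta_{ij}-w_ix)_+\le\sum_i(\theta_{ij}-w_ix)_+ .
\]
Integration gives \eqref{eq:fin}. Also $\E(\tau_i-w_iA)_+\ge\E[(\tau_i-w_iA);A\le A_i]=u_i\tau_i-\Phi_iw_i$. Hence $\int G\,d\mu$, the best payoff against $G$, is at most the objective.

Conversely, let $\tau$ be optimal in \eqref{eq:main}. Put $I_i=[A_i,A_{i+1})$ with $A_{m+1}=\infty$, and set $\tau_i=\tau(I_i)$ and $w_i=\int_{I_i}t^{-1}d\tau$. We have $h_\mu=1$ on $[0,A_1)$ and $h_\mu(t)=1-u_i+\Phi_i/t$ on $I_i$. So the objective equals $\int h_\mu\,d\tau=\pi(\mu,\nu)$. The associated function
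\[
G(x)=\tau([0,A_1))+\sum_i\min\{\tau_i,w_ix\}
\]
is at least $U_\tau(x)$, and hence satisfies \eqref{eq:fin}. Let $y_j$ be the least $x\ge0$ with $G(x)\ge r_j$, and put $\theta_{ij}=\min\{\tau_i,w_iy_j\}$. Then $\sum_i(\tau_i-\theta_{ij})=1-G(y_j)\le1-r_j$. Also $(r_j-G(x))_+=\sum_i(\theta_{ij}-w_ix)_+$ for all $x\ge0$. By \eqref{eq:fin}, the point is feasible.

For the running time, substitute $\theta_{in}=\tau_i$ and add the bounds $w_i\le1/\Phi_1$. These hold at an optimum, since the objective there is at most $1$. The feasible set is then a convex body with an exact membership test. It contains a ball about the point $w_i=1/(2\Phi_1)$, $\tau_i=2\delta$, $\theta_{ij}=\delta$ ($j<n$), where $\delta$ and the radius have polynomial bit length. The ellipsoid method applies. \qed

\begin{lemma}\label{lem:split}
Let $F$ be attainable, and let the lowest type $A_1$ have probability $p_1$. Give this type the law of $Q_F$ on a window $[c,c+p_1]$ over which $Q_F$ has mean $A_1$. If there is no such window, use the topmost one. Delete the window and repeat with the next type. The result is a feasible strategy with ex-ante law $F$.
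\end{lemma}

\begin{proof}
The lowest window has mean at most $A_1$. By continuity, either some window has mean $A_1$ or all have smaller mean. Let $Q'$ be the quantile function after the deletion. For $u\le c$ we have $Q'(u)\le A_1$, so $\int_0^uQ'\le A_1u\le\Phi_\mu(u+p_1)-p_1A_1$. For $c<u\le 1-p_1$, the window has mean $A_1$, so $\int_0^uQ'=\Phi_F(u+p_1)-p_1A_1\le\Phi_\mu(u+p_1)-p_1A_1$. Thus the remaining mass is attainable for the remaining types, and induction applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rad}: the solvable cases}\label{app:22}

If $\min\{m,n\}=1$, then \eqref{eq:one} minimizes a piecewise quadratic function, and square roots suffice.

Let $\mu=p_1\delta_{A_1}+p_2\delta_{A_2}$ and $\nu=q_1\delta_{B_1}+q_2\delta_{B_2}$. Take an equilibrium with $F=U_\sigma$ and $G=U_\tau$. We have $h_\mu\le h_{\delta_{\bar A}}$, with equality outside $(A_1,A_2)$. We also have $h_\mu\le p_2+p_1h_{\delta_{A_1}}$, with equality on $[0,A_2]$. By \eqref{eq:main}, if $\tau$ does not charge $(A_1,A_2)$, then $\pi=\pi(\delta_{\bar A},\nu)$. If it does not charge $(A_2,\infty)$, then $\pi=p_2+p_1\pi(\delta_{A_1},\nu)$. Theorem \ref{thm:one} covers these cases and the two symmetric ones, so assume that none of them occurs.

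Consider a point $t>0$ with $h_F(t)=h_\mu(t)$. There are three possibilities.
\begin{itemize}
\item It cannot lie in $(0,A_1]$, because a concave $F$ has $h_F(t)<1$.
\item If $t\in(A_1,A_2)$, then $t$ maximizes $th_F(t)-th_\mu(t)$. So $F(t)=p_1$ and $\Phi_F(p_1)=p_1A_1$. There is only one such point, which we call $x$.
\item If $t\ge A_2$, then $\E\min\{X,t\}=\bar A$. So $F$ has mean $\bar A$ and $F(t)=1$.
\end{itemize}
The same holds for $G$, with a point $y$ in place of $x$. By (c), each support extends at least as far as the other, so both end at the same point $T$. Apart from possible atoms at zero, $\tau$ is carried by $\{x,T\}$ and $\sigma$ by $\{y,T\}$.

By symmetry, assume $x\le y$. On $(y,T)$ the law $G$ is uniform with mass $q_2$ and mean $B_2$. So $T=2B_2-y$, and the density of $G$ on $(x,T)$ is $q_2/(2(B_2-y))$. The density of $F$ on $(0,y)$ is $f=2p_1A_1/x^2$. On $(x,T)$ the law $F$ has mass $p_2$ and mean $A_2$, which gives
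\begin{equation}\label{eq:c1}
p_1A_1\bigl[(y-B_2)^2-(x-B_2)^2\bigr]=p_2(A_2-B_2)x^2 .
\end{equation}
If $F(0)=0$, then $x=2A_1$. Otherwise $G(0)=0$, and the mass and mean of $G$ on $(0,y)$ give
\begin{equation}\label{eq:c2}
2q_1(B_2-y)(x-2B_1)+q_2y(y-x)=0 .
\end{equation}
If $A_2=B_2$, these equations force $x=y\in\{2A_1,2B_1\}$. Otherwise \eqref{eq:c1} is an irreducible conic with no $xy$ term. It meets the line $x=2A_1$ in at most two points and the conic \eqref{eq:c2} in at most four. So $(x,y)$ is expressible in radicals, and so is
\[
1-\pi=q_1F(B_1)+q_2F(B_2)=q_1\bigl(p_1+f(B_1-x)\bigr)+\tfrac12q_2\bigl(1+p_1+f(y-x)\bigr).
\]
By \eqref{eq:socp}, the payoff is a semialgebraic function of the parameters. Hence the set on which each candidate is correct is semialgebraic. \qed

\subsection{Proof of Theorem \ref{thm:rad}: the unsolvable cases}

By symmetry, it suffices to treat \eqref{eq:example}. We first construct a family of equilibria. For $\xi$ near $1/2$, put $\omega=\frac23(7\xi-1-\xi^2)$, $\eta=\frac23(14+22\xi-\xi^2)$, and
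\[
x=\frac\omega\xi,\qquad y=\frac{\omega(11-\xi)}{4\xi+1},\qquad z=30-\eta,\qquad T=30+\eta .
\]
Expanding the polynomials gives
\begin{equation}\label{eq:diffs}
y-x=\frac{3\omega^2}{2\xi(4\xi+1)},\qquad z-y=\frac{3\eta(1-\xi)}{4\xi+1},\qquad T-y=\frac{5\eta(1+\xi)}{4\xi+1}.
\end{equation}
Let $F$ have an atom $\frac12-\frac1x$ at zero, density $1/x^2$ on $(0,y)$, and density $1/(10\eta)$ on $(y,T)$. It gives $[0,x]$ mass $\frac12$ and mean $1$, and it gives $[z,T]$ mass $\frac15$ and mean $30$. By \eqref{eq:diffs}, the intervals $[x,y]$ and $[y,z]$ have masses $\frac{15\xi}{10(4\xi+1)}$ and $\frac{3(1-\xi)}{10(4\xi+1)}$, which sum to $\frac3{10}$. The mean on $[x,z]$ is $5$, because $5\xi x+(4\xi+1)y+(1-\xi)z=10(4\xi+1)$.

For $g$ near $1/30$, let $G$ have densities $g_1$, $g$, $g_3$ on $(0,x)$, $(x,z)$, $(z,T)$, and no atom. Here $g_1$ and $g_3$ are fixed by $G(y)=\frac12$ and $G(T)=1$. The means of $G$ on $[0,y]$ and $[y,T]$ are
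\begin{equation}\label{eq:Bs}
B_1=\frac x2+gy(y-x),\qquad B_2=30-g(z-y)(T-y).
\end{equation}

At $(\xi,g)=(\frac12,\frac1{30})$ we get $(x,y,z,T)=(3,\frac{21}4,\frac{27}2,\frac{93}2)$ and $F(0)=\frac16$. The densities are $\frac19>\frac1{165}$ for $F$, and $\frac{17}{120}>\frac1{30}>\frac3{440}$ for $G$. So both laws are concave for nearby parameters. Assign $[0,x]$, $[x,z]$, $[z,T]$ to the types of $\mca$, and $[0,y]$, $[y,T]$ to the types of $\mcb$. Each type spends its budget on an interval where the opponent's distribution function is affine, and there are no ties. Each type thus attains the bound in Lemma \ref{lem:att}(i), so this is an equilibrium.

Eliminating $g$ from \eqref{eq:Bs} gives
\begin{equation}\label{eq:line}
B_1=\frac x2+(30-B_2)S,\qquad S=\frac{y(y-x)}{(z-y)(T-y)}=\frac{\omega^3(11-\xi)}{10\,\xi\,\eta^2(1-\xi^2)} .
\end{equation}
The numerator and denominator of $S$ are coprime, so $S$ has degree $7$ in $\xi$. The function $x$ has degree $2$. Since $S$ is not constant, the map $(\xi,g)\mapsto(B_1,B_2)$ is an analytic diffeomorphism from some open set of admissible parameters onto an open set $O$. The payoff $\pi$ is analytic on $O$.

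Fix a point of $O$ and its law $F$. For all budgets $B_1',B_2'$, playing $F$ holds $\mcb$ to at most $\frac12F(B_1')+\frac12F(B_2')$, with equality at the chosen point. Differentiating gives
\begin{equation}\label{eq:env}
\partial\pi/\partial B_1=-1/(2x^2)\quad\text{on }O .
\end{equation}

Let $C$ be the irreducible plane curve parametrized by $\xi\mapsto(x,S)$. The parametrization is birational because $2$ and $7$ are coprime. A general horizontal line therefore meets $C$ in seven points, and $C$ has degree $d\ge7$. By \eqref{eq:line}, the point $(x,S)$ lies on the intersection of $C$ with a general line, whose coordinates are $B_1$ and $B_2$.

We now use a classical theorem \cite{Harris}, \cite[Chapter III, \S1]{ACGH}. For an irreducible complex plane curve of degree $d$, the Galois group of its $d$ intersection points with a general line is the full symmetric group. By \eqref{eq:line}, $x$ determines the point. So the minimal polynomial of $x$ over $\mathbb C(B_1,B_2)$ has Galois group $\mathfrak S_d$, which is not solvable.

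A formula in radicals would express $\pi$ in radicals on some open subset of $O$. Radical extensions of $\mathbb C(B_1,B_2)$ are closed under differentiation. By \eqref{eq:env}, $x$ would then be expressible in radicals, a contradiction. \qed

\section{Correlated budgets: proof of Theorem \ref{thm:hard}}

We reduce from counting the satisfying assignments of a CNF formula, which is \#P-hard \cite{Valiant}. We may allow different types to have equal budgets. Indeed, reducing one player's budgets by factors in $[1-\delta,1]$ changes the payoff by at most $\delta$, since that player can use its old strategy with probability $1-\delta$ and play $0$ otherwise. So the budgets can be made distinct at negligible cost.

\medskip
\noindent\textbf{Step 1: payoffs give a feasibility test.} Fix a nonnegative rational $m\times n$ matrix $P$ with no zero row or column, and positive rational budgets $B_1,\dots,B_n$. Let $\mathcal K$ be the set of $\zeta=(\alpha,\lambda)\in\mathbb R^{2m}_{\ge0}$ for which there are laws $G_k$ on $[0,\infty)$, with means at most $B_k$, such that
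\begin{equation}\label{eq:K}
\sum_kP_{ik}G_k(x)\le\alpha_i+\lambda_ix\qquad\text{for all }i\text{ and all }x\ge0 .
\end{equation}
This set is nonempty, convex and upward closed.

For $y=(w,w')\in\mathbb R^{2m}_{>0}$, consider the game in which the type pair $(i,k)$ has probability $w_iP_{ik}/Z$, where $Z$ is the normalizing constant. Type $i$ of $\mca$ has budget $w_i'/w_i$, and type $k$ of $\mcb$ has budget $B_k$. A concave envelope is the infimum of the affine majorants. So Lemma \ref{lem:att}(i) shows that the equilibrium payoff is $Z^{-1}\inf_{\zeta\in\mathcal K}y\cdot\zeta$.

Given a rational $\zeta^0\ge0$, define $\psi(y)=\inf_{\zeta\in\mathcal K}y\cdot(\zeta-\zeta^0)$ on $[0,1]^{2m}$. This function is concave and upper semicontinuous, and $|\psi|\le M:=\|\zeta^0\|_1+\sum_{i,k}P_{ik}$. The convex body $\{(y,s):y\in[0,1]^{2m},\ -M-1\le s\le\psi(y)\}$ contains a known ball of radius $1/2$. A payoff oracle evaluates $\psi$ to any precision inside the cube, and so provides weak membership in this body. By the ellipsoid method and Kneser's theorem, we can approximate
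\[
\max_y\psi(y)=\inf_{\zeta\in\mathcal K}\|(\zeta-\zeta^0)_+\|_1 .
\]
For any $\gamma>0$, we thus obtain a test that accepts if $\zeta^0\in\mathcal K$ and rejects if $\zeta^0+\gamma\mathbf 1\notin\mathcal K$. It runs in time polynomial in the input size and $\log(1/\gamma)$.

\medskip
\noindent\textbf{Step 2: the count is an integral.} Let the formula have $r$ variables, and put $L=4r2^r$. On $[0,1]$, define $t_0(x)=x$ and, for $k=1,\dots,r$,
\[
t_k=\min\{2t_{k-1},2-2t_{k-1}\},\qquad e_k=\min\{1,L(t_{k-1}-\tfrac12)\},\qquad b_k=\max\{0,e_k\}.
\]
Replace the $k$th variable by $b_k$ and its negation by $1-b_k$. Let $f$ be the minimum of $1$ and the sums of the literals in each clause.

Under Lebesgue measure each $t_k$ is uniform, and the indicators of $\{t_{k-1}>\frac12\}$ are independent fair bits. The function $b_k$ differs from the $k$th indicator on a set of measure $1/L$. Hence $2^r\int_0^1f$ is within $1/4$ of the number of satisfying assignments.

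List the functions $\pm t_k$, $e_k$ and $\pm b_k$ in a suitable order, followed by $f$, as $z_1,\dots,z_n=f$. Because the negatives are available, the order can be chosen so that
\begin{equation}\label{eq:gate}
z_k(x)=\min_{i\in I_k}\Bigl\{a_i+a_i'x-\sum_{j<k}c_{ij}z_j(x)\Bigr\},\qquad0\le c_{ij}\le L,
\end{equation}
with disjoint index sets $I_k$ of polynomial total size. Each $z_k$ has Lipschitz constant at most $rL2^r$. For $k<n$, the integral $\int_0^1z_k$ is easy to compute exactly, since $z_k$ is an explicit piecewise linear function of a single uniform $t_j$.

\medskip
\noindent\textbf{Step 3: the integral is a minimal budget.} Let $\ell_k$ be the affine function that agrees with $z_k$ at $0$ and $1$. Put $G_k(x)=x+\epsilon(z_k(x)-\ell_k(x))$ on $[0,1]$, and $G_k=1$ beyond. For $i\in I_k$, let row $i$ of $P$ have entry $1$ in column $k$, entries $c_{ij}$ in columns $j<k$, and zeros elsewhere. Define $\zeta^0=(\alpha,\lambda)$ by
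\[
\alpha_i+\lambda_ix=\Bigl(1+\sum_{j<k}c_{ij}\Bigr)x+\epsilon\Bigl(a_i+a_i'x-\ell_k(x)-\sum_{j<k}c_{ij}\ell_j(x)\Bigr).
\]
Choose a rational $\epsilon>0$ of polynomial bit length, so small that every $G_k$ is increasing on $[0,1]$ and every $\lambda_i$ is positive. By \eqref{eq:gate}, the inequalities \eqref{eq:K} hold on $[0,1]$, and for each $k$ and each $x\in[0,1]$ some row in $I_k$ is tight. In particular $\alpha\ge0$. The inequalities persist for $x>1$, since $\lambda>0$.

Let $m_k=\frac12-\epsilon\int_0^1(z_k-\ell_k)$ be the mean of $G_k$. Set $B_k=m_k$ for $k<n$, and let $B_n\in(0,1)$ vary. If $B_n\ge m_n$, then $\zeta^0\in\mathcal K$.

Conversely, suppose $\zeta^0+\gamma\mathbf1\in\mathcal K$, with laws $G_k'$. Put $D_k=G_k'-G_k$ on $[0,1]$, with positive and negative parts $D_k^\pm$. At each $x$, a tight row gives
\[
D_k\le2\gamma+L\sum_{j<k}D_j^- .
\]
For $j<n$, the budget constraint gives $\int_0^1D_j\ge0$, and so $\int_0^1D_j^-\le\int_0^1D_j^+$. Induction yields $\int_0^1D_k^+\le2\gamma(1+L)^{k-1}$ for all $k\le n$. Therefore
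\[
B_n\ge\int_0^1(1-G_n')\ge m_n-2\gamma(1+L)^{n-1}.
\]
Take $\gamma=\epsilon\,2^{-r-6}(1+L)^{-n}$. Binary search on $B_n$, using the test of Step 1, finds $m_n$ within $\epsilon\,2^{-r-3}$ in polynomial time. This gives $2^r\int_0^1f$ within $1/8$, and hence the number of satisfying assignments. \qed

\section{Optimal assignments: proof of Theorem \ref{thm:cap}}

Since $\rho(u)\le u\sqrt{\bar A}$, formula \eqref{eq:one} gives $\pi(\mu,B)\le\pci(\bar A,B)$. Replacing each assignment by its mean proves the claim for fixed budgets.

With per-unit costs, the objective is a sum over fronts and there is no joint constraint. Fix a front, put $r=c/c_i$, and write $\bar A_i=s\phi_i/(2c_i)$. We have $\pi(\mu_i,B)\le h_{\mu_i}(2B)\le\bar A_i/(2B)$. The opponent's optimal choice $B_i$ therefore satisfies
\[
\phi_i\pi(\mu_i,B_i)\le\inf_{B>0}\left\{\frac{\phi_i\bar A_i}{2B}+c_iB\right\}=\phi_i\sqrt s .
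\]
So the commander earns at most $\phi_i(\min\{1,\sqrt s\}-rs/2)\le\phi_iw(r)$ on this front.

To attain the bound, use the assignment of \cite{PCAM}: with probability $p=\min\{1,1/r\}$ assign $a=p\phi_i/(2c_i)$, and otherwise assign nothing. By buying $B>0$, the opponent gains $\phi_ip\,\pci(B,a)-c_iB\le\phi_ipB/(2a)-c_iB=0$. It therefore buys nothing, and the commander earns $\phi_i(p-rp^2/2)=\phi_iw(r)$.

Against a deterministic assignment, the opponent buys $\phi_i\sqrt s/(2c_i)$ if $s<1$, and nothing if $s\ge1$. The commander earns $\phi_i(\sqrt s-rs)/2$ in the first case and $\phi_i(1-rs/2)$ in the second. The optimum is $\phi_i(1-r/2)$ for $r\le1/2$, and $\phi_i\max\{1/(8r),1-r/2\}$ for $r>1/2$. This equals $\phi_iw_{\rm d}(r)$. Finally, $w(r)\le4w_{\rm d}(r)$, with equality exactly when $r\ge1+\sqrt3/2$. Summing over the fronts completes the proof. \qed

\end{document}
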